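\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{THE ISENTROPIC DECONFINING PHASE TRANSITION WITH A STABLE AND CAUSAL PLASMA: NECESSARY AND SUFFICIENT CONDITIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when a given hadronic gas can undergo an isentropic equilibrium transition to a stable and causal quark-gluon plasma with a positive, temperature and chemical potential dependent bag pressure. The latent heat can be any smooth nonnegative function on the phase boundary that stays below a local ceiling, which is found in closed form. The bag pressure can then be made smooth, bounded, and equal to any positive constant far from the boundary. It is given explicitly when the plasma energy density is constant along the boundary. The corresponding criterion is also obtained for a plasma matched to a prescribed interacting equation of state. Both results follow from a general theorem: the recently found two-point inequalities of stability and causality, in their strict form, are sufficient for a smooth interpolation over the whole phase diagram.
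\end{abstract}

\maketitle

I. The matter produced in a high-energy nuclear collision passes from the quark-gluon plasma (QGP) to a hadronic gas (HG) while expanding almost adiabatically, so each fluid element keeps its entropy per baryon $s/n$. At vanishing baryon chemical potential $\mu$, lattice QCD shows that this passage is a crossover [1]. At large $\mu$ it may be of first order. Neither the lattice nor perturbation theory reaches the transition there, and the two phases have to be connected by a model.

In the bag model with a constant bag pressure $B$, the ratio $s/n$ jumps at the phase boundary. The plasma therefore cannot hadronize reversibly at fixed temperature $T$ and fixed $\mu$. Leonidov, Redlich, Satz, Suhonen and Weber [2] proposed to remove the jump by letting $B$ depend on $T$ and $\mu$. Patra and Singh [3] added perturbative corrections. In both works the equation for $B$ is solved iteratively in limiting regimes (see also Ref. [4]). Gogohia, Luk\'acs and Priszny\'ak [5] treated the problem in their extended bag model and stressed that $B$ should stay positive and finite. They solved a simplified case and left the general one as a system of two nonlinear equations. It is also known, from the Clausius-Clapeyron relation, that the pressure is constant along an isentropic coexistence line [6]. These works do not decide for which hadronic gases and latent heats a suitable $B$ exists, nor whether the resulting plasma is stable and causal everywhere.

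Stability and causality have meanwhile been studied independently of models. Komoltsev and Kurkela [7] solved the interpolation problem at $T=0$, where the largest latent heat has also been examined [8]. Gorda, Kurkela and Malik [9] extended the construction to any single adiabat. Mroczek [10] derived necessary inequalities between two arbitrary points of the $(T,\mu)$ plane, and noted that they are optimal for data given at one point. Altiparmak, Ecker and Rezzolla [11] expressed both requirements through one matrix. They searched numerically for solutions in finite-dimensional families, where success is not guaranteed. To our knowledge, no general sufficient condition is available in the plane. The difficulty is that interpolations chosen separately on different adiabats need not combine into a convex pressure.

Our goal is to solve the isentropic problem without choosing a model of the hadronic phase. We first prove a converse of the inequalities of Ref. [10], which is result (A) of part IV. From it we obtain in part V the necessary and sufficient conditions for an isentropic transition, both in the bag model (B) and with a prescribed interacting plasma (C). Part VI gives an explicit bag pressure and the comparison with Ref. [5].

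\bigskip

II. We begin with the equation of state. For gluons and $N_f\ge1$ massless flavours, each with chemical potential $\mu/3$, the bag pressure is defined by
\begin{equation}
P_q=P_0-B(T,\mu),\qquad P_0=a_0T^4+a_2\mu^2T^2+a_4\mu^4, \tag{1}
\end{equation}
where
\begin{equation}
a_0=\frac{\pi^2(32+21N_f)}{180},\qquad a_2=\frac{N_f}{18},\qquad a_4=\frac{N_f}{324\pi^2}. \tag{2}
\end{equation}
We measure $T$ and $\mu$ in a fixed unit and denote points of the $(T,\mu)$ plane by $x,y,z$. Every pressure is extended to the whole plane as an even function of $T$ and of $\mu$. This encodes $s=0$ at $T=0$ and $n=0$ at $\mu=0$. Functions and sets invariant under both reflections are called symmetric. ``Smooth'' means of class $C^l$, with any fixed $2\le l\le\infty$.

For a pressure $P(z)$ we put
\begin{equation}
g=\nabla P=(s,n),\qquad w=z\cdot g=\epsilon+P,\qquad \nu=g/w, \tag{3}
\end{equation}
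where $\epsilon$ and $w$ are the energy and enthalpy densities. Along an adiabat the direction of $g$ is fixed, while $dP=g\cdot dz$ and $d\epsilon=z\cdot dg$. Hence the sound speed is given by $c_s^2=g^{\mathsf T}(\nabla^2P)^{-1}g/w$.

We impose a limit $c$ on the sound speed, with $1/3<c^2\le1$. Causality alone corresponds to $c=1$. Define
\begin{equation}
k=1+\frac1{c^2}\in[2,4),\qquad A[P]=\nabla^2P-(k-1)\frac{gg^{\mathsf T}}{w}. \tag{4}
\end{equation}
The matrix $A[P]$ is positive definite exactly when $\nabla^2P$ is positive definite and $c_s<c$. It is a Schur complement of the matrix used in Ref. [11]. We call $P$ \emph{regular} at a point if it is smooth near that point and has $w>0$ and $A[P]>0$ there.

The ideal gas is regular at every $z\ne0$. Indeed, $\nabla^2P_0$ has positive trace and
\begin{equation}
\det\nabla^2P_0=24a_0a_2T^4+12(12a_0a_4-a_2^2)T^2\mu^2+24a_2a_4\mu^4, \tag{5}
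\end{equation}
with $12a_0a_4-a_2^2=N_f(16+3N_f)/2430>0$. Homogeneity gives $c_s^2=1/3$.

\bigskip

III. On the phase boundary, the Gibbs condition and the continuity of $s/n$ read
\begin{equation}
P_q=P_h,\qquad g_q=(1+\chi)\,g_h, \tag{6}
\end{equation}
where $h$ refers to the HG and $1+\chi$ is the ratio of the densities. Differentiating the first relation along the boundary, with tangent vector $v$, gives $(g_q-g_h)\cdot v=\chi\,g_h\cdot v=0$. Thus a first-order isentropic line is an isobar, as noted in Ref. [6]. Conversely, on a common isobar the two gradients are parallel, so $s/n$ is continuous.

Accordingly, fix a transition pressure $P_c>0$. We assume only that $P_h$ is symmetric and convex with $P_h(0)=0$, that the hadronic region $D=\{P_h\le P_c\}$ is bounded, and that $P_h$ is regular on the boundary $\Gamma$ of $D$. Transitions inside $D$, such as the nuclear liquid-gas transition, are allowed. The plasma occupies the closure $\Omega$ of the complement of $D$.

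By Eq. (6), the vector $\nu$ is the same in both phases on $\Gamma$, and the latent heat is
\begin{equation}
L=\epsilon_q-\epsilon_h=w_q-w_h=\chi w_h. \tag{7}
\end{equation}
The curve $\Gamma$ has positive curvature, and its tangent at $x$ is the line $z\cdot\nu(x)=1$. Therefore
\begin{equation}
|y\cdot\nu(x)|<1\qquad\text{for }x,y\in\Gamma,\quad y\ne\pm x. \tag{8}
\end{equation}
The same is true on any other closed regular isobar of a symmetric convex pressure.

Let $\chi\ge0$ be a given smooth symmetric function on $\Gamma$. It may vanish on an arc, so the first-order line may have an end point. By a \emph{realization} of $\chi$ we mean a symmetric pressure $P_q$ that is regular on all of $\Omega$ and satisfies Eq. (6).

The full pressure $P$, equal to $P_h$ in $D$ and to $P_q$ in $\Omega$, is then convex. On any straight line it is piecewise convex, and its slope cannot jump downward at $\Gamma$ because $\chi\ge0$. Also $P>P_c$ outside $D$, because $w>0$. A realization is thus a globally stable equation of state with no further transition in the plasma.

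Our necessary conditions will also hold when further transitions occur. To include them, define for a fixed vector $\nu\neq0$
\begin{equation}
H(p,\nu)=\max\{z\cdot\nu:\ P(z)\le p\}. \tag{9}
\end{equation}
The maximum is attained at a state with pressure $p$ and $g=t\nu$, $t>0$. For $\nu=(s/n,1)$ one has $t=n$, and $H$ is the enthalpy per baryon. Along this adiabat $dp=t\,dH$ and $d\epsilon=H\,dt$, so
\begin{equation}
\frac{dH^k}{dp}=\frac{kH^{k-1}}{t},\qquad
d\ln\frac{H^{k-1}}{t}=\Bigl(\frac1{c^2}-\frac1{c_s^2}\Bigr)d\ln H. \tag{10}
\end{equation}
Hence $c_s\le c$ means that $H^k$ is concave in $p$. In this form the condition also covers mixed phases and upward jumps of the density. We call a plasma \emph{admissible} if $P$ is convex and $H^k$ is concave on $p\ge P_c$ for every $\nu$. Every realization is admissible, with strictly concave $H^k$.

\bigskip

IV. We now turn to the general interpolation problem. To the values of $P$, $w$ and $\nu$ at a point $x$ we attach the function
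\begin{equation}
S_x(z)=P(x)+\frac{w(x)}{k}\Bigl(|z\cdot\nu(x)|^k-1\Bigr). \tag{11}
\end{equation}
On $\Gamma$ the plasma value $w_q$ is understood. Every admissible plasma satisfies
\begin{equation}
P(y)\ge S_x(y)\qquad\text{for }x,y\in\Omega. \tag{12}
\end{equation}
For $k=2$ this is the inequality of Ref. [10], whose argument we adapt to general $k$.

Put $w=w(x)$ and $\nu=\nu(x)$. Convexity gives $P(z)\ge P(x)+w(z\cdot\nu-1)$. Hence $H(p,\nu)\le1+(p-P(x))/w$, with equality at $p=P(x)$. A concave function that touches a differentiable function from below lies below the tangent of the latter at the contact point. Therefore $H^k\le1+k(p-P(x))/w$ for $p\ge P_c$. Since $|y\cdot\nu|\le H(P(y),\nu)$, Eq. (12) follows.

For a realization the inequality is strict unless $y=\pm x$. If $P(y)\ne P(x)$, this follows from the strict concavity of $H^k$. If $P(y)=P(x)$, it follows from Eq. (8) for that isobar.

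The converse is the following statement.

\medskip
\emph{(A) Let $E$ be a compact symmetric set and let $Q$ be a symmetric pressure, defined and regular near $E$. Form $S_x$ from $Q$, and suppose that}
\begin{equation}
Q(y)>S_x(y)\qquad\text{for all }x,y\in E,\quad y\ne\pm x. \tag{13}
\end{equation}
\emph{Then there is a symmetric pressure $\hat P$ that is regular at every $z\ne0$ and equals $Q$ near $E$. Given $R>0$ and $\delta>0$, it can be chosen so that}
\begin{equation}
\hat P(z)<\max_{x\in E}S_x(z)+\delta\qquad\text{for }|z|\le R. \tag{14}
\end{equation}

The proof adapts the envelope and smoothing technique used to extend ordinary convex functions [12], with the functions $S_x$ in place of tangent planes. It rests on two properties of the matrix (4).

First, let $P_1,\dots,P_N$ have $w_i>0$. Let $M$ be a smooth convex function of $N$ variables whose first derivatives $M_i$ are nonnegative and not all zero. Then $M(P_1,\dots,P_N)$ has $w=\sum M_iw_i>0$, and
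\begin{equation}
A[M(P_1,\dots,P_N)]\ \ge\ \sum_iM_i\,A[P_i]. \tag{15}
\end{equation}
Indeed, its Hessian is $\sum M_i\nabla^2P_i+\sum M_{ij}g_ig_j^{\mathsf T}$, where the last sum is positive semidefinite. Its gradient is $\sum M_ig_i$, and for any vector $v$ the Cauchy-Schwarz inequality gives
\[
\frac{(\sum M_i\,g_i\cdot v)^2}{\sum M_iw_i}\le\sum M_i\frac{(g_i\cdot v)^2}{w_i}.
\]

Second, let $r(z)$ be a norm whose unit circle is smooth and has positive curvature. Direct differentiation gives
\begin{equation}
A[r^j]=j(j-k)\,r^{j-2}\,\nabla r\,\nabla r^{\mathsf T}+j\,r^{j-1}\nabla^2r. \tag{16}
\end{equation}
The matrix $\nabla^2r$ is positive semidefinite and vanishes only on the radial direction, where $z\cdot\nabla r=r\ne0$. Thus $A[r^k]\ge0$, and $r^j$ is regular for $j>k$ and $z\ne0$.

We shall use Eq. (15) for the standard regularized maximum
\begin{equation}
M_\eta(a,b)=\tfrac12\bigl[a+b+\phi_\eta(a-b)\bigr]. \tag{17}
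\end{equation}
Here $\phi_\eta(t)$ is an even convex $C^\infty$ function equal to $|t|$ for $|t|\ge\eta$. The function $M_\eta$ lies between $\max(a,b)$ and $\max(a,b)+\eta/2$, and it equals $\max(a,b)$ when $|a-b|\ge\eta$. By Eq. (15), it maps two regular pressures to a regular one. The construction now takes three steps.

\emph{Step 1: the inequality holds near $E$.} The function $F(x,y)=Q(y)-S_x(y)$ and its $y$-gradient vanish at $y=x$. Its $y$-Hessian there is exactly $A[Q](x)>0$. By uniform continuity and Taylor's formula, there is $d>0$ such that $F\ge0$ whenever $x$ lies in a fixed compact neighbourhood of $E$ and $|y-x|<d$. Since $F$ is even in $y$, the same holds for $|y+x|<d$.

The pairs in $E\times E$ with $|y-x|\ge d/2$ and $|y+x|\ge d/2$ form a compact set. By Eq. (13), $F>0$ on this set, and hence near it. So if $V$ is the set of points within a sufficiently small distance of $E$, taken open, then $F\ge0$ on $\bar V\times\bar V$. Consequently the envelope $S=\max_{x\in\bar V}S_x$ equals $Q$ on $\bar V$.

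Enlarge $R$ so that the disc $|z|\le R$ contains $\bar V$. Then shrink $V$ so that $S\le\max_{x\in E}S_x+\delta/2$ on this disc.

\emph{Step 2: a regular approximation of the envelope.} Take a smooth symmetric function $\psi$ with $0\le\psi\le1$, equal to $0$ near $E$ and to $1$ outside a compact subset of $V$. Choose $0<\eta<\delta$ so small that $Q-4\eta\psi$ is regular on $\bar V$.

Next choose a finite symmetric set of points $x_i\in\bar V$ with $\max_iS_{x_i}>S-\eta/2$ on the disc. For $\kappa>0$, let $S_i^\kappa$ be obtained from $S_{x_i}$ by replacing $|z\cdot\nu|$ with the norm $[(z\cdot\nu)^2+\kappa|z|^2]^{1/2}$. Put
\begin{equation}
Z=\kappa\ln\sum_i\exp(S_i^\kappa/\kappa)+\kappa|z|^4-2\eta. \tag{18}
\end{equation}
This function is symmetric. By Eqs. (15) and (16), its first term has $w>0$ and $A\ge0$, and its second term is regular. Hence $Z$ is regular for $z\ne0$. As $\kappa\to0$ it tends to $\max_iS_{x_i}-2\eta$ uniformly on the disc. For small $\kappa$ we therefore have on the disc
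\begin{equation}
S-3\eta<Z<S-\eta. \tag{19}
\end{equation}

\emph{Step 3: gluing.} Set $\hat P=M_\eta(Q-4\eta\psi,Z)$ in $V$ and $\hat P=Z$ elsewhere. Recall that $S=Q$ on $\bar V$. Near $E$ the first argument exceeds the second by more than $\eta$, so $\hat P=Q$. Near the boundary of $V$ the second exceeds the first by more than $\eta$, so the two definitions agree. Thus $\hat P$ is regular for $z\ne0$. Finally $\hat P\le S+\eta/2$ on the disc, which gives Eq. (14). This proves (A).

\bigskip

V. We apply (A) to the isentropic transition. The first task is to satisfy Eq. (6) by a pressure that is regular near $\Gamma$. Extend $\chi$ so that it is constant on rays from the origin, and put
\begin{equation}
Q=P_h+\chi\Bigl[(P_h-P_c)+\frac{\Lambda}{2}(P_h-P_c)^2\Bigr], \tag{20}
\end{equation}
with a constant $\Lambda>0$. On $\Gamma$ one has $Q=P_c$, $\nabla Q=(1+\chi)g_h$, and
\begin{equation}
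A[Q]=(1+\chi)A[P_h]+\Lambda\chi\,g_hg_h^{\mathsf T}+g_h\nabla\chi^{\mathsf T}+\nabla\chi\,g_h^{\mathsf T}. \tag{21}
\end{equation}

Regard $\chi$ as a periodic function of the polar angle, and let $K=\max|\chi''|$. Since $\chi\ge0$, Taylor's formula gives $\chi+\chi't+Kt^2/2\ge0$ for all $t$. Hence $\chi'^2\le2K\chi$, which is Glaeser's inequality [13]. So $|\nabla\chi|^2\le C\chi$ on $\Gamma$ for some constant $C$. If $\alpha>0$ is the least eigenvalue of $A[P_h]$ on $\Gamma$, then
\begin{equation}
v^{\mathsf T}A[Q]v\ge\alpha|v|^2+\Lambda\chi(g_h\cdot v)^2-2\sqrt{C\chi}\,|g_h\cdot v|\,|v|
\ge\Bigl(\alpha-\frac C\Lambda\Bigr)|v|^2. \tag{22}
\end{equation}
Thus $Q$ is regular near $\Gamma$ once $\Lambda>C/\alpha$. Near an open arc on which $\chi=0$ we have $Q=P_h$, so the pressure is smooth across such an arc.

By Eq. (8), any two points $x$ and $y\ne\pm x$ of $\Gamma$ satisfy $S_x(y)<P_c=Q(y)$, whatever $\chi$ is. For this reason the latent heats at different points of an isentropic boundary do not constrain one another.

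To state the criterion, let $\Pi(x)$ be the least ideal gas pressure on the tangent to $\Gamma$ at $x$,
\begin{equation}
\Pi(x)=\min\{P_0(z):\ z\cdot\nu(x)=1\}\ \le\ P_0(x). \tag{23}
\end{equation}
On the two axes $\Pi=P_0(x)$. For $x=(T,\mu)$ with $T,\mu>0$, the minimum lies where the ideal gas has the hadronic entropy per baryon $\sigma=s_h/n_h$. This gives
\begin{equation}
\Pi=P_0(1,\xi)\Bigl(\frac{\mu+\sigma T}{\xi+\sigma}\Bigr)^4,\qquad
2a_0+a_2\xi^2=\sigma\,(a_2\xi+2a_4\xi^3). \tag{24}
\end{equation}
The positive root $\xi$ is unique by the strict convexity of $P_0$. For $\Pi>P_c$ define
\begin{equation}
W_k(\Pi)=k\,\min_{\lambda>1}\frac{\Pi\lambda^4-P_c}{\lambda^k-1}. \tag{25}
\end{equation}
The minimum is attained, since the ratio diverges at both ends. Because $(\lambda^k-1)/k$ increases with $k$, one has $W_k>4\Pi$. For $k=2$ and $u=\lambda^2-1$, the ratio equals $\Pi u+2\Pi+(\Pi-P_c)/u$. So the ceiling set by causality is
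\begin{equation}
W_2(\Pi)=4\Bigl[\Pi+\sqrt{\Pi(\Pi-P_c)}\Bigr]. \tag{26}
\end{equation}
Our main result can now be stated.

\medskip
\emph{(B) An isentropic transition with latent heat $L=\chi w_h$ has a realization with $B>0$ throughout $\Omega$ if and only if, at every $x\in\Gamma$,}
\begin{equation}
P_0(x)>P_c\qquad\text{and}\qquad L(x)<W_k(\Pi(x))-w_h(x). \tag{27}
\end{equation}
\emph{In that case $B$ can be chosen smooth, bounded, and equal to any prescribed constant $B_\infty>0$ outside a bounded region. If Eq. (27) fails, no admissible plasma with $B>0$ has this latent heat, even if further transitions are allowed.}
\medskip

Note that $P_0$ increases along rays. The first condition therefore implies $P_0>P_c$ on all of $\Omega$. Every tangent to $\Gamma$ lies in $\Omega$, so $\Pi>P_c$ and the second condition is meaningful.

We first show necessity. The first condition is just $B>0$ on $\Gamma$. For the second, let $z$ be the minimizing point in Eq. (23) and let $\lambda>1$. Then $\lambda z\in\Omega$, and $B>0$ together with Eq. (12) gives
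\[
\Pi\lambda^4=P_0(\lambda z)>P(\lambda z)\ge P_c+\frac{w_q}{k}(\lambda^k-1).
\]
Taking the $\lambda$ that minimizes Eq. (25) yields $w_q=w_h+L<W_k(\Pi)$.

For sufficiency, assume Eq. (27). We claim that
\begin{equation}
S_x(z)<P_0(z)\qquad\text{for }x\in\Gamma,\quad z\in\Omega. \tag{28}
\end{equation}
Put $\lambda=|z\cdot\nu(x)|$. If $\lambda\le1$, then $S_x(z)\le P_c<P_0(z)$. If $\lambda>1$, then $P_0(z)\ge\Pi\lambda^4>S_x(z)$ by Eqs. (25) and (27).

Now let $\Gamma_1$ be the ideal gas isobar $P_0=p_1$, with $p_1$ large, and take $E=\Gamma\cup\Gamma_1$. Near $\Gamma$ use the function (20), and near $\Gamma_1$ use $Q=P_0-B_\infty$. For $y\in\Gamma_1$ one has $w(y)=4p_1$. By homogeneity, $|z\cdot\nu(y)|\le\tau$ with $\tau=(P_0(z)/p_1)^{1/4}$. Hence
\begin{equation}
S_y(z)\le p_1-B_\infty+\frac{4p_1}{k}(\tau^k-1)\le p_1\tau^4-B_\infty<P_0(z). \tag{29}
\end{equation}

We check Eq. (13). For two points on the same curve it follows from Eq. (8). Let $x\in\Gamma$, $y\in\Gamma_1$ and $p_1\to\infty$. Since $k<4$, we have uniformly
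\[
S_x(y)=O(p_1^{k/4})<p_1-B_\infty,\qquad
S_y(x)\le p_1\bigl[1-4/k+o(1)\bigr]<P_c .
\]
So Eq. (13) holds for a sufficiently large $p_1$, which we fix.

By Eqs. (28) and (29), the continuous function $P_0-\max_{x\in E}S_x$ has a positive minimum $\delta$ on the closed ring between $\Gamma$ and $\Gamma_1$. Apply (A) with this $\delta$ and a disc containing the ring. Set $P_q=\hat P$ on the ring and $P_q=P_0-B_\infty$ beyond it. This is a realization of $\chi$. It has $B>0$ on the ring by Eq. (14), and $B=B_\infty$ beyond the ring. This proves (B).

The interacting plasma is treated in the same way, and no sign condition on $B$ is needed. Suppose that the pressure is known on a symmetric region $U$, for instance from perturbation theory with a running coupling. We take $U$ to be the closure of an open set, disjoint from $D$ and with bounded complement. The known symmetric pressure $P_U$ is assumed to be regular and larger than $P_c$ on $U$.

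\medskip
\emph{(C) A realization of $\chi$ that equals $P_U$ on $U$ exists if and only if}
\begin{equation}
P_U(y')>S_y(y'),\qquad P_c>S_y(x) \tag{30}
\end{equation}
\emph{for all $x\in\Gamma$ and $y,y'\in\partial U$ with $y'\ne\pm y$, and in addition, for all $x\in\Gamma$,}
\begin{equation}
L(x)<k\min_{\substack{y\in\partial U\\ |y\cdot\nu(x)|>1}}
\frac{P_U(y)-P_c}{|y\cdot\nu(x)|^k-1}\;-\;w_h(x). \tag{31}
\end{equation}

The minimum is attained, because $\partial U$ is compact and the ratio diverges as $|y\cdot\nu|\to1$. Condition (31) is thus equivalent to $P_U(y)>S_x(y)$ for all $y\in\partial U$, this inequality being automatic when $|y\cdot\nu|\le1$. Together with Eq. (8), conditions (30) and (31) are therefore exactly Eq. (13) for $E=\Gamma\cup\partial U$. They are necessary by the strict form of Eq. (12). If they hold, apply (A) with the function (20) near $\Gamma$ and $P_U$ near $\partial U$. Then $P_U$ on $U$, continued by $\hat P$ on the rest of $\Omega$, is a realization. This proves (C).

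Conditions (30) do not contain $L$. In both (B) and (C), the latent heat is consequently free below a pointwise ceiling, and that ceiling cannot be lowered.

\bigskip

VI. In one case the bag pressure can be written down directly, which makes the comparison with Ref. [5] easy. Let the plasma energy density, and hence $w_q$, be constant along $\Gamma$. Define $r(z)$ by $P_h(z/r)=P_c$. This is the norm whose unit circle is $\Gamma$, and $\nabla r=\nu$ on $\Gamma$.

Let $\Pi_0$ be the minimum of $P_0$ on $\Gamma$. It is also the minimum of $\Pi$, since $\Pi\le P_0$ and the tangents lie in $\Omega$. The allowed range is then $\Pi_0>P_c$ and $\max_\Gamma w_h\le w_q<W_k(\Pi_0)$. For any such $w_q$, continuity gives an exponent $j$ with $k<j<4$ and $w_q<W_j(\Pi_0)$. A solution is
\begin{equation}
B=\tfrac12\bigl[B_1+B_\infty-\phi_\eta(B_1-B_\infty)\bigr],\qquad
B_1=P_0-P_c-\frac{w_q}{j}\,(r^j-1), \tag{32}
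\end{equation}
with any $0<\eta<\min_\Omega B_1$ and $B_\infty>\max_\Gamma B_1+\eta$.

To verify this, note that $P_0\ge\Pi_0r^4$. Hence $B_1>0$ on $\Omega$ by Eq. (25), and $B_1\to\infty$ at large $z$. It follows that $0<B\le B_\infty$, with $B=B_1$ near $\Gamma$ and $B=B_\infty$ far away. The pressure is $P_q=M_\eta(P_0-B_1,P_0-B_\infty)$, which is regular by Eqs. (15) and (16). On $\Gamma$ it equals $P_c$ and has gradient $w_q\nu$, so Eq. (6) holds exactly. Thus Eq. (32) covers every allowed constant value of $w_q$.

Both outcomes of the criterion (27) occur for the ideal gas of massless pions, nucleons and antinucleons. Take $N_f=2$. This gas is strictly stable on its isobars and has $c_s^2\le1/3$, so it meets the assumptions of part III. The pions contribute at most $3P_0/37$, and the nucleons are exponentially suppressed near the origin. Hence $P_h\le P_0/4$ on some region $P_0<p_2$. In particular $P_0>P_c$ on $\Gamma$ whenever $P_c<p_2$.

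Let $z$ be the minimizing point in Eq. (23). If $P_0(4z/3)<p_2$, convexity gives
\[
w_h/3<P_h(4z/3)\le(4/3)^4\,\Pi/4,
\]
so $w_h<4\Pi$. Otherwise $\Pi\ge(3/4)^4p_2$, while $w_h\to0$ uniformly on $\Gamma$ as $P_c\to0$. Thus $w_h<4\Pi<W_k$ on all of $\Gamma$ for small $P_c$. An isentropic transition that is of first order along the whole boundary then exists.

On the other hand, Eq. (26) gives $w_q<8P_0$. At $T=0$ this requires $2p_F^3/3\pi^2<4\mu^3/81\pi^2$, where $p_F$ is the nucleon Fermi momentum. No isentropic transition with $B>0$ is therefore possible for this gas if the boundary meets the $\mu$ axis at or beyond $m_N(1-2^{2/3}/9)^{-1/2}\approx1.10\,m_N$, where $m_N$ is the nucleon mass.

We can now compare with the extended bag model [5]. Its phase boundary is the curve $P_0=\tilde B/(N_f+1)$, where $\tilde B$ is its effective bag constant. The pressure on this curve is $P_0\,b_h/(N_f+1+b_h)$, where the function $b_h$ describes the HG. By part III, a first-order transition there is isentropic precisely when $b_h$ is constant along the curve. Isentropy is therefore not automatic: a hadronic isobar must coincide with an ideal gas isobar. When it does, $\Pi=\tilde B/(N_f+1)$ and $r=(P_0/\Pi)^{1/4}$, so Eq. (32) is a function of $P_0$ alone. The separated solution of Ref. [5], which is a power of $P_0$, belongs to this special geometry. Result (B) requires no such coincidence.

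The nonlinear system left open in Ref. [5], its Eqs. (36) and (38), states that $s/n$ has a fixed value $\sigma_0=50$ in both phases. In terms of the pressures it is the linear equation $\partial_TP=\sigma_0\,\partial_\mu P$. Its general solution for $T,\mu>0$ is
\begin{equation}
B=P_0-\Phi(\mu+\sigma_0T),\qquad P_h=\Psi(\mu+\sigma_0T), \tag{33}
\end{equation}
with arbitrary functions $\Phi$ and $\Psi$. Both pressures then have singular Hessians, and the phase boundary is a straight line. The boundary is straight even if $s/n=\sigma_0$ is imposed only on it, since it is an isobar with normal $(\sigma_0,1)$. A fixed value of $s/n$ thus cannot close the equations on the curved boundary of that model. The free datum on the boundary is the latent heat.

\bigskip

VII. The results also bear on the behaviour of $B$ away from the boundary. The bag pressure of Ref. [2] was criticized in Ref. [3] for growing with $\mu$, and was defended in Ref. [5]. Suppose that $B>0$ and that $c_s^2\le1/3$ throughout the plasma. The derivation of Eq. (12) then applies with $k=4$, at any plasma point $x$. Define $\Pi(x)$ by Eq. (23) and let $\lambda\to\infty$ in the necessity argument of part V. This gives $w(x)\le4\Pi(x)\le4P_0(x)$, or
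\begin{equation}
\Bigl(T\frac{\partial}{\partial T}+\mu\frac{\partial}{\partial\mu}\Bigr)B=4P_0-w\ \ge\ 0. \tag{34}
\end{equation}
On the axes this reflects the familiar growth of $s/T^3$ and $n/\mu^3$ when $c_s^2\le1/3$. So a positive bag pressure can decrease along a ray only if the sound speed exceeds the conformal value somewhere. Conversely, (B) shows that for any limit $c^2>1/3$ the constant $B_\infty$ can be as small as desired. Isentropy, stability and causality do not fix the asymptotic value of the bag pressure.

The scope of these results is thermodynamic. They show which isentropic transitions are consistent with stability and causality, and do not show that QCD has one. The positivity of $B$ in (B) is a postulate of the bag model, and (C) does not use it. The existence proofs need regular data. This excludes the divergent susceptibilities of an Ising end point, as well as a specific heat that is gapped or of non-Fermi-liquid type at $T=0$ on $\Gamma$ or $\partial U$. We have not treated these cases. The proof of (A) does not depend on the number of variables, so it also applies when chemical potentials for strangeness and electric charge are included.

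\end{document}
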